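\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bC}{\bm{C}}
\newcommand{\bG}{\bm{G}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bM}{\bm{M}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bc}{\bm{c}}
\newcommand{\be}{\bm{e}}
\newcommand{\bv}{\bm{v}}
\newcommand{\by}{\bm{y}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bde}{\bm{\delta}}
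\newcommand{\bsi}{\bm{\sigma}}
\newcommand{\one}{\bm{1}}

\title{Stable order jumps in parallel Spectral Deferred Corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spectral deferred corrections (SDC) with a diagonal sweeper compute a time step by a sequence of sweeps, each made of independent implicit Euler solves.
Sweepers that gain two orders per sweep were found recently, but they destroy A-stability and their order is known only for non-stiff problems.
We remove both limitations by using each node several times with different diagonal coefficients.
For every $K$ we construct an L-stable method with $K$ sweeps of $\Oh(K)$ real solves which has order $2K+1$, uniformly in the stiffness for semilinear dissipative problems.
No method with $K$ parallel sweeps has a higher order, and the number of solves is optimal up to a constant factor.
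For singularly perturbed problems with a varying stiff Jacobian, we prove that the best uniform order is $K+1$, and the same method attains it.
We also construct constant diagonal sweepers for Radau IIA methods which gain two orders per sweep, are L-stable after every sweep, and converge on the whole left half-plane.
\end{abstract}

\section{Introduction}\label{sec:intro}

Spectral deferred corrections (SDC)~\cite{DGR} approximate the stages of an implicit Runge--Kutta method (RKM) by a fixed number of sweeps.
The sweeper is also called the error equation discretization (EED).
If it is diagonal, all implicit solves of a sweep can run at the same time~\cite{HS91,Speck,CLGR}.
With enough processors, the time needed for a step is then proportional to the number $K$ of sweeps.

SDC is mainly used for stiff problems, where one would like a method to have three properties.
\begin{enumerate}
\item Its order should be as high as $K$ sweeps allow.
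\item It should be A-stable, and preferably L-stable.
\item Its order should not deteriorate as the stiffness grows.
\end{enumerate}
Bronasco, Fregin, Ruprecht and Vilmart~\cite{BFRV} proved that the EEDs $\diag(\bc)/(2k)$, $k=1,\dots,K$, produce an \emph{order jump}, that is, a gain of two orders, in every sweep.
This yields order $2K+1$ with a final quadrature, and order $2K$ if the last Radau IIA node is taken as the output.
These methods are not suited to stiff problems: in the latter case the stability function tends to $\prod_{k=1}^K(1-2k)$ at infinity.
The authors of~\cite{BFRV} leave open how to combine order jumps with good stability, and their analysis is confined to the non-stiff order.
In this paper we show that all three properties can hold together for every $K$, and we identify a class of stiff problems on which repeated order jumps are impossible.

\paragraph{Related work on parallel and stiff order.}
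Order barriers for parallel RKM were studied in~\cite{IN,JN}.
Iserles and N{\o}rsett~\cite{IN} found an L-stable method of order four with two sequential blocks of stages.
Van der Houwen, Sommeijer and Couzy~\cite{HSC} obtained diagonally iterated methods of orders up to ten which are A($\alpha$)- or L($\alpha$)-stable with $\alpha$ equal or close to $\pi/2$.
The diagonal EEDs of \v{C}aklovi\'c et al.~\cite{CLGR} are designed to make the iteration matrix nilpotent in either the stiff or the non-stiff limit.
For the analysis of order reduction we refer to~\cite{PR,BHV,RSBS}.
Roberts et al.~\cite{RBSS} recently constructed diagonally implicit methods that retain orders four and five on stiff semilinear problems.
Their L-stable method of order five has nine consecutive implicit stages.

Our construction borrows from the simplified Newton iteration.
That iteration gains two orders per step~\cite{JKN,Speck}, and its linear systems decouple when the Runge--Kutta matrix is diagonalized~\cite{Butcher}.
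The decoupling motivated the study of RKM with real eigenvalues~\cite{Keeling,Orel}.
We show that one diagonal SDC sweep on repeated nodes has the effect of a simplified Newton step.
No Jacobian appears in the resulting scheme, which is itself an RKM.

\paragraph{Order jumps for stiff problems.}
Table~\ref{tab:results} summarizes the results.
Theorem~\ref{thm:main} gives L-stable methods whose order jumps persist on stiff semilinear problems.
Its proof needs two further ingredients.
The first is an L-stable approximation of $e^z$ of order $p$ with $\Oh(p)$ simple real poles.
The second is a compressed sweep, which reduces the number of solves from $\Oh(K^2)$ to $\Oh(K)$.
Theorem~\ref{thm:barriers} gives the matching barriers.
Theorem~\ref{thm:radau} shows that order jumps and L-stability are also compatible when the iteration is required to converge to a Radau IIA method.

\begin{table}[h]
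\centering\small
\begin{tabular}{lccccc}
\toprule
 & solves & & \multicolumn{3}{c}{order}\\
 & per sweep & L-stable & non-stiff & semilinear & sing.\ perturbed\\
\midrule
EEDs of~\cite{BFRV} & $K+1$ & no & $2K+1$ & -- & --\\
Theorem~\ref{thm:main}, constant EED & $\Oh(K^2)$ & yes & $2K+1$ & $2K+1$ & $K+1$\\
Theorem~\ref{thm:main}, compressed & $\Oh(K)$ & yes & $2K+1$ & $2K+1$ & $K+1$\\
\midrule
Barriers, Theorem~\ref{thm:barriers} & $\ge 2K-2$ & & $\le 2K+1$ & $\le 2K+1$ & $\le K+1$\\
\bottomrule
\end{tabular}
\caption{Methods with $K$ parallel sweeps. The last two columns are uniform orders in the sense of Definition~\ref{def:uniform}; a dash means that no such estimate is given in~\cite{BFRV}. The lower bound on the number of solves applies to methods of semilinear order $2K+1$.}
\label{tab:results}
\end{table}

\paragraph{Structure of the paper.}
Section~\ref{sec:sdc} introduces SDC with repeated nodes and the two classes of stiff problems.
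Section~\ref{sec:conv} contains the main theorem, the analysis of the sweeps and the barriers.
Section~\ref{sec:stab} proves the stability results used in the main theorem and treats Radau IIA methods.

\section{Spectral deferred corrections with repeated nodes}\label{sec:sdc}

We consider $u'=f(t,u)$ in $\R^d$ for $0\le t\le1$, with step size $h$ and $t_n=nh$.
Let $(\bA,\bb)$ be an RKM with $s$ stages and nodes $\bc=\bA\one$.
Powers of $\bc$ are taken componentwise, and coefficient matrices act on $(\R^d)^s$ through the Kronecker product.
We abbreviate
\[
F_i(v)=hf(t_n+c_ih,v),\qquad F(\bU)=\big(F_i(U_i)\big)_{i=1}^s .
\]
A rational function $R$ is called L-stable if $|R(z)|\le1$ for $\re z\le0$ and $R(\infty)=0$.
An RKM is L-stable if its stability function is.

SDC with the EED $\bA_\Delta$ and $K$ sweeps is the method
\begin{equation}\label{eq:sdc}
\bU^{k+1}-\bA_\Delta F(\bU^{k+1})=u_n\one+(\bA-\bA_\Delta)F(\bU^k),\qquad
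u_{n+1}=u_n+\bb^\intercal F(\bU^K).
\end{equation}
As in~\cite{BFRV}, we start by copying the initial value in the autonomous form of the equation.
Thus every component of $F(\bU^0)$ is to be read as $hf(t_n,u_n)$.

\begin{definition}[parallel method]\label{def:parallel}
An RKM with real coefficients is a \emph{parallel method with $K$ sweeps and width $N$} if it consists of one stage equal to $u_n$, followed by $K$ blocks of at most $N$ stages, and the equation for each stage involves no other stage of the same block or of a later one.
It is \emph{positive} if all diagonal coefficients in the $K$ blocks are positive.
\end{definition}

Every SDC method with $K$ diagonal EEDs and a copied initial value is a parallel method with $K$ sweeps.
This holds for any underlying RKM, for EEDs that change between sweeps, and for any choice of output weights.

We now repeat each node $m$ times.
Choose shifts $\gamma_1,\dots,\gamma_m>0$ and real $s\times s$ matrices $\bW_1,\dots,\bW_m$ with $\sum_j\bW_j=\bI$.
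Define an RKM with $ms$ stages and a diagonal EED by their blocks,
\begin{equation}\label{eq:repeat}
\hat\bA_{jl}=(\bA-\gamma_j\bI)\bW_l+\delta_{jl}\gamma_j\bI,\qquad
\hat\bb_l^\intercal=\bb^\intercal\bW_l,\qquad
\hat\bA_\Delta=\diag(\gamma_1\bI,\dots,\gamma_m\bI).
\end{equation}
We have $\sum_l\hat\bA_{jl}=\bA$ and $\sum_l\hat\bb_l=\bb$.
Hence $m$ copies of the stages of $(\bA,\bb)$ solve the stage equations of $(\hat\bA,\hat\bb)$, and the two tableaux define the same time step.

Applied to~\eqref{eq:repeat}, the SDC iteration~\eqref{eq:sdc} becomes
\begin{equation}\label{eq:sweep}
\bU_j^{k+1}-\gamma_jF(\bU_j^{k+1})=u_n\one+(\bA-\gamma_j\bI)\bxi^k,\qquad
\bxi^{k+1}=\sum_{j=1}^m\bW_jF(\bU^{k+1}_j),
\end{equation}
with $\bxi^0=hf(t_n,u_n)\one$ and $u_{n+1}=u_n+\bb^\intercal\bxi^K$.
It is a positive parallel method of width $ms$.

For the Dahlquist equation $u'=\lambda u$ with $z=h\lambda$, each sweep multiplies the iteration error in $\bxi^k$ by
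\begin{equation}\label{eq:M}
\bM(z)=\sum_{j=1}^m\frac{z}{1-\gamma_jz}\bW_j(\bA-\gamma_j\bI)
=\bI-\Big(\sum_{j=1}^m\frac{\bW_j}{1-\gamma_jz}\Big)(\bI-z\bA).
\end{equation}
The usual iteration matrix $\bB(z)=z(\bI-z\hat\bA_\Delta)^{-1}(\hat\bA-\hat\bA_\Delta)$ is the product of the block column with entries $z(1-\gamma_jz)^{-1}(\bA-\gamma_j\bI)$ and the block row with entries $\bW_l$.
The product in the opposite order is $\bM(z)$.
Therefore $\bB(z)$ and $\bM(z)$ have the same spectral radius, and $\bM(z)=0$ implies $\bB(z)^2=0$.

\subsection{Two classes of stiff problems}

We use the Euclidean norm and write $g_v$ for the Jacobian of $g(t,v)$ with respect to $v$.
The classes are
\begin{align*}
\cP_2\ \text{(semilinear)}:&\quad f(t,v)=Lv+g(t,v), && \langle Lx,x\rangle\le0,\\
\cP_1\ \text{(singularly perturbed)}:&\quad f(t,v)=\varepsilon^{-1}g(t,v), && \langle g_v(t,v)x,x\rangle\le-|x|^2,\quad\varepsilon>0 .
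\end{align*}
The index $\nu$ of $\cP_\nu$ will turn out to be the number of orders that a sweep can gain.
In both classes, a constant $\Lambda$ bounds $g_v$, the derivatives of $g_v$ up to order three, and the derivatives of the exact solution of orders $1,\dots,2K+2$.
All conditions are imposed for $x,v\in\R^d$ and $-1\le t\le2$.
Throughout, $h\le h_0$, and $h_0$, $C$ and the constants in $\Oh(\cdot)$ depend only on $\Lambda$ and on the method.
In particular they do not depend on $d$, $L$ or $\varepsilon$.

\begin{definition}[uniform order]\label{def:uniform}
A method has \emph{uniform order} $q$ on $\cP_\nu$ if, for all problems of that class, $u_n=u(t_n)$ implies $|u_{n+1}-u(t_{n+1})|\le Ch^{q+1}$.
\end{definition}

After a cut-off, every smooth non-stiff problem belongs to $\cP_2$ with $L=0$.
Uniform order $q$ on $\cP_2$ therefore implies classical order $q$.

Put $\theta=h$ on $\cP_2$ and $\theta=h/\varepsilon$ on $\cP_1$, so that $hf_v$ is a constant matrix plus $\theta g_v$.
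Let $X$ be any average of values of $hf_v$, and fix $\gamma>0$.
The norm of $(I-\gamma X)^{-1}$ is at most $(1-\gamma\Lambda h)^{-1}$ on $\cP_2$ and at most $(1+\gamma\theta)^{-1}$ on $\cP_1$.
In both cases
\begin{equation}\label{eq:res}
\|(I-\gamma X)^{-1}\|\le2,\qquad \theta\,\|(I-\gamma X)^{-1}\|\le Ch^{\nu-1}.
\end{equation}
The map $v\mapsto v-\gamma F_i(v)$ is Lipschitz and strongly monotone, so all implicit Euler equations below have unique solutions.
We write
\[
H_\gamma(X)=X(I-\gamma X)^{-1}=\gamma^{-1}\big((I-\gamma X)^{-1}-I\big),
\]
which is bounded by~\eqref{eq:res}.

\begin{lemma}\label{lem:inc}
Let $U-\gamma F_i(U)=V-\gamma F_i(V)+r$.
Then $U-V$ and $F_i(U)-F_i(V)$ are $\Oh(|r|)$.
Moreover, for every point $(t,w)$,
\[
F_i(U)-F_i(V)=H_\gamma\big(hf_v(t,w)\big)\,r+\Oh\Big(h^{\nu-1}\big(|t_n+c_ih-t|+|V-w|+|r|\big)|r|\Big).
\]
\end{lemma}

\begin{proof}
Let $X$ be the mean of $F_i'$ over the segment from $V$ to $U$.
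Then $U-V=(I-\gamma X)^{-1}r$ and $F_i(U)-F_i(V)=H_\gamma(X)r$, which gives the first claim.
With $X'=hf_v(t,w)$ we have
\[
H_\gamma(X)-H_\gamma(X')=(I-\gamma X)^{-1}(X-X')(I-\gamma X')^{-1}
\]
and $\|X-X'\|\le C\theta(|t_n+c_ih-t|+|V-w|+|r|)$.
The second claim now follows from~\eqref{eq:res}.
\end{proof}

\section{Convergence analysis of parallel SDC methods}\label{sec:conv}

The following two theorems are our main results.

\begin{theorem}\label{thm:main}
For every $K\ge1$ there is a positive parallel method with $K$ sweeps, nodes in $[0,1]$ and width at most $256(K+1)$ such that:
\begin{enumerate}
\item it is L-stable;
\item it has uniform order $2K+1$ on $\cP_2$, and hence classical order $2K+1$;
\item it has uniform order $K+1$ on $\cP_1$;
\item its global error on $\cP_\nu$ satisfies $|u_n-u(t_n)|\le Ch^{\nu K+1}$ for $0\le t_n\le1$.
\end{enumerate}
With width $\Oh(K^2)$, the same properties are attained by the SDC method~\eqref{eq:sweep}, whose diagonal EED is the same in all sweeps.
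\end{theorem}

\begin{theorem}\label{thm:barriers}
Consider any parallel method with $K\ge1$ sweeps.
\begin{enumerate}
\item Its classical order is at most $2K+1$.
\item If it is positive, it does not have uniform order $K+2$ on $\cP_1$.
\item If it is positive and has uniform order $2K+1$ on $\cP_2$, its width is at least $2K-2$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:compress} and Theorem~\ref{thm:barriers} in Section~\ref{sec:barriers}.

\subsection{Order gained in one sweep}\label{sec:onesweep}

In this subsection and the next, we assume $u_n=u(t_n)$ and put $Z=hf_v(t_n,u_n)$.
The matrix $\bM(Z)$ is obtained by substituting $Z$ into each entry of $\bM(z)$.

\begin{lemma}\label{lem:sweep}
Let $\by\in(\R^d)^s$, and set
\[
\bde=\by-u_n\one-\bA F(\by),\qquad \be^k=\bxi^k-F(\by).
\]
Assume that $\by-u_n\one$, $\bde$ and $\be^k$ are $\Oh(h)$.
Then in the sweep~\eqref{eq:sweep} the differences $\bU^{k+1}_j-\by$ and $F(\bU_j^{k+1})-F(\by)$ are $\Oh(|\be^k|+|\bde|)$, and
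\[
|\be^{k+1}|\le\big(\|\bM(Z)\|+Ch^\nu\big)|\be^k|+C|\bde| .
\]
\end{lemma}

\begin{proof}
We have
\[
\bU_j^{k+1}-\gamma_jF(\bU_j^{k+1})=\by-\gamma_jF(\by)+\bm r_j,\qquad \bm r_j=(\bA-\gamma_j\bI)\be^k-\bde .
\]
Apply Lemma~\ref{lem:inc} to each component, with $(t,w)=(t_n,u_n)$.
This gives the first claim, and
\[
F(\bU_j^{k+1})-F(\by)=\big(\bI\otimes H_{\gamma_j}(Z)\big)\bm r_j+\Oh(h^\nu|\bm r_j|).
\]
Multiply by $\bW_j$ and sum over $j$.
The left-hand side becomes $\be^{k+1}$.
By~\eqref{eq:M}, the leading terms on the right add up to $\bM(Z)\be^k+\Oh(|\bde|)$.
\end{proof}

We will make $\bM$ vanish identically by taking the eigenvalues of $\bA$ as shifts.
This requires an underlying method with positive eigenvalues.

\begin{lemma}\label{lem:tableau}
Let $s>p\ge1$, let $\gamma_1,\dots,\gamma_s$ be distinct positive numbers, and let $\omega_1,\dots,\omega_s$ be real numbers with
\[
R(z)=\sum_{j=1}^s\frac{\omega_j}{1-\gamma_jz}=e^z+\Oh(z^{p+1}).
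\]
For any nodes $0<c_1<\dots<c_s=1$ there is an RKM with stability function $R$ such that $\bA$ has the eigenvalues $\gamma_j$, $\bb^\intercal$ is the last row of $\bA$, and
\begin{equation}\label{eq:Cp}
\bA\bc^{q-1}=\bc^q/q,\qquad q=1,\dots,p.
\end{equation}
\end{lemma}

\begin{proof}
Let $\bm\gamma=(\gamma_j)$, $\bm\omega=(\omega_j)$ and $\bm\pi=(0,\dots,0,1)^\intercal$.
Each of the families $(\bc^q)_{q=0}^p$ and $(q!\,\bm\gamma^q)_{q=0}^p$ is linearly independent, and
\[
\bm\pi^\intercal\bc^q=1=\bm\omega^\intercal(q!\,\bm\gamma^q),\qquad q=0,\dots,p .
\]
We can therefore complete the first family to a basis of $\R^s$ by vectors orthogonal to $\bm\pi$, and the second by vectors orthogonal to $\bm\omega$.
Let $\bm T$ map the first basis to the second.
Then $\bm\omega^\intercal\bm T=\bm\pi^\intercal$ and $\bm T\one=\one$.
The matrix $\bA=\bm T^{-1}\diag(\bm\gamma)\bm T$ satisfies~\eqref{eq:Cp}.
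With $\bb^\intercal=\bm\pi^\intercal\bA$, the stability function is
$\bm\pi^\intercal(\bI-z\bA)^{-1}\one=\bm\omega^\intercal(\bI-z\diag(\bm\gamma))^{-1}\one=R(z)$.
\end{proof}

\begin{proposition}\label{prop:full}
Let $(\bA,\bb)$ be as in Lemma~\ref{lem:tableau}.
Take $m=s$, and let $\bW_j$ be the spectral projector of $\bA$ for $\gamma_j$.
Then the method~\eqref{eq:sweep} satisfies $\bB(z)^2=0$ for all $z$, and its stability function is $R$ for every $K\ge1$.
If $2K+1\le p$, then on $\cP_\nu$
\begin{equation}\label{eq:slopes}
\xi_i^k=hu'(t_n+c_ih)+\Oh(h^{\nu k+2}),\qquad k=0,\dots,K,
\end{equation}
and the method has uniform order $\nu K+1$.
\end{proposition}

\begin{proof}
Since $\bW_j(\bA-\gamma_j\bI)=0$, we have $\bM\equiv0$.
On the Dahlquist equation, one sweep therefore reaches the solution of $(\bA,\bb)$ from any starting vector.
This proves the first two claims.

Now take $y_i=u(t_n+c_ih)$ in Lemma~\ref{lem:sweep}, so that $F_i(y_i)=hu'(t_n+c_ih)$.
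Taylor expansion of $u$ and~\eqref{eq:Cp} give $\bde=\Oh(h^{2K+2})$ and $\be^0=\Oh(h^2)$.
Then~\eqref{eq:slopes} follows by induction.
Finally,
\begin{equation}\label{eq:local}
u_{n+1}-u(t_{n+1})=\bb^\intercal\be^K-\delta_s ,
\end{equation}
because $c_s=1$ and $\bb^\intercal$ is the last row of $\bA$.
\end{proof}

\begin{example}\label{ex:six}
Take $s=6$, $p=5$ and the shifts $\frac12,\frac13,\dots,\frac17$.
Let $Q(z)=\prod_{j=2}^7(j-z)$, and let $R=P/Q$, where
\[
P(z)=5040-2988z-404z^2+265z^3+54z^4-\tfrac{19}{3}z^5
\]
is the Taylor polynomial of degree five of $Q(z)e^z$.
For real $y$,
\[
|Q(iy)|^2-|P(iy)|^2=32592\,y^6+\tfrac{3151}{3}\,y^8+\tfrac{890}{9}\,y^{10}+y^{12}\ge0,
\]
so $R$ is L-stable.
Two sweeps of $36$ independent solves thus give an L-stable method of uniform order five on $\cP_2$.
\end{example}

\subsection{Order jumps with linearly many solves}\label{sec:compress}

We remain in the setting of Proposition~\ref{prop:full}, with $s\ge3$ and $y_i=u(t_n+c_ih)$.
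The projectors have rank one, $\bW_j=\bm x_j\bm w_j^\intercal$.
Hence only one linear combination of the $s$ solves with shift $\gamma_j$ is used.
We approximate it by three solves, linearizing around a stage vector $\bV^k$ of the preceding sweep.

Let $\ell_1,\ell_2,\ell_3$ be the quadratic Lagrange polynomials for $c_1,c_2,c_3$.
Given $\bxi^k$, $\bV^k$ and $F(\bV^k)$, put
\[
\bm\rho_j=u_n\one+(\bA-\gamma_j\bI)\bxi^k-\bV^k+\gamma_jF(\bV^k),\qquad
r_{ja}=\sum_{i=1}^sw_{ji}\,\ell_a(c_i)\,\rho_{ji},
\]
for $j=1,\dots,s$ and $a=1,2,3$.
The \emph{compressed sweep} consists of the $4s$ independent solves
\begin{align}
Y_{ja}-\gamma_jF_a(Y_{ja})&=V_a^k-\gamma_jF_a(V_a^k)+r_{ja},\label{eq:Y}\\
\bV^{k+1}-\gamma_1F(\bV^{k+1})&=u_n\one+(\bA-\gamma_1\bI)\bxi^k,\label{eq:V}
\end{align}
followed by the update
\begin{equation}\label{eq:xi}
\bxi^{k+1}=F(\bV^k)+\sum_{j=1}^s\bm x_j\otimes\sum_{a=1}^3\big(F_a(Y_{ja})-F_a(V_a^k)\big).
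\end{equation}

\begin{lemma}\label{lem:compress}
Suppose that $\be^k$, $\bde$, $\bV^k-\by$ and $F(\bV^k)-F(\by)$ are $\Oh(\eta)$, where $\eta=\Oh(h^3)$.
Then the vectors $\bxi^{k+1}$ given by~\eqref{eq:sweep} and by~\eqref{eq:xi} differ by $\Oh(h^{\nu+2}\eta)$.
For the Dahlquist equation they are equal, whatever $\bxi^k$ and $\bV^k$ are.
\end{lemma}

\begin{proof}
The stages of the full sweep~\eqref{eq:sweep} satisfy
$\bU_j^{k+1}-\gamma_jF(\bU_j^{k+1})=\bV^k-\gamma_jF(\bV^k)+\bm\rho_j$.
Since $\sum_j\bW_j=\bI$, the result of that sweep is
\begin{equation}\label{eq:fullxi}
F(\bV^k)+\sum_{j=1}^s\bm x_j\otimes\sum_{i=1}^sw_{ji}\big(F_i(U^{k+1}_{ji})-F_i(V_i^k)\big).
\end{equation}
Moreover
\[
\bm\rho_j=(\bA-\gamma_j\bI)\be^k-\bde-(\bV^k-\by)+\gamma_j\big(F(\bV^k)-F(\by)\big)=\Oh(\eta).
\]

For $0\le x\le1$ define $X(x)=hf_v(t_n+xh,u(t_n+xh))$ and $H_j(x)=H_{\gamma_j}(X(x))$.
Apply Lemma~\ref{lem:inc} with $(t,w)=(t_n+c_ih,y_i)$.
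Up to errors $\Oh(h^{\nu-1}\eta^2)=\Oh(h^{\nu+2}\eta)$, the inner sums in~\eqref{eq:fullxi} and~\eqref{eq:xi} are, respectively,
\[
\sum_{i=1}^sw_{ji}H_j(c_i)\rho_{ji}
\qquad\text{and}\qquad
\sum_{a=1}^3H_j(c_a)r_{ja}=\sum_{i=1}^sw_{ji}\Big(\sum_{a=1}^3\ell_a(c_i)H_j(c_a)\Big)\rho_{ji}.
\]

It remains to bound the error of quadratic interpolation of $H_j$.
Write $D=(I-\gamma_jX)^{-1}$.
For $1\le q\le3$ we have $X^{(q)}=\Oh(\theta h^q)$, and hence $DX^{(q)}=\Oh(h^{\nu-1+q})$ by~\eqref{eq:res}.
The derivative $H_j'''$ is a linear combination of products $DX^{(q_1)}\cdots DX^{(q_l)}D$ with $q_i\ge1$ and $\sum_iq_i=3$.
Thus $H_j'''$, and with it the interpolation error, is $\Oh(h^{\nu+2})$.
For the Dahlquist equation, the linearization is exact and $H_j$ is constant, so both errors vanish.
\end{proof}

The next proof uses Propositions~\ref{prop:poles} and~\ref{prop:global}, which are established independently in Section~\ref{sec:stab}.

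\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:global}, the fourth statement follows from the first three.
For $K\le2$ we use Example~\ref{ex:six} and Proposition~\ref{prop:full}.
Let $K\ge3$.
Proposition~\ref{prop:poles} with $a=K+1$ provides an L-stable function $R$ to which Lemma~\ref{lem:tableau} applies with $p=2K+1$ and $s=64(K+1)$.
Proposition~\ref{prop:full} then gives the method of width $s^2$.

To obtain width $4s$, we proceed as follows.
The first two sweeps are those of Example~\ref{ex:six}.
For $k=1,2$, let $\bxi^k$ be the values at $c_1,\dots,c_s$ of the polynomial of degree five that interpolates the six components produced by sweep $k$.
Interpolation of $x\mapsto hu'(t_n+xh)$ has error $\Oh(h^7)$.
By~\eqref{eq:slopes}, we therefore have
\begin{equation}\label{eq:induct}
\be^k=\Oh(h^{\nu k+2})
\end{equation}
for $k=1,2$.
During the second sweep we also compute $\bV^2$ from $\bxi^1$ by~\eqref{eq:V}.
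Sweeps $3,\dots,K$ are compressed sweeps, and $u_{n+1}=u_n+\bb^\intercal\bxi^K$.

Every right-hand side is $u_n$ plus a fixed linear combination of earlier values of $hf$.
For $f\equiv1$ we have $\bxi^k=h\one$ and $\bm\rho_j=0$, and each stage equals $u_n$ plus $h$ times its node.
Hence the nodes are the row sums of the tableau.
The scheme is a positive parallel method of width $\max(36+s,4s)=4s$.
By Lemma~\ref{lem:compress} and $\bM\equiv0$, its stability function is $R$.

Suppose that~\eqref{eq:induct} holds up to some $k$ with $2\le k<K$, and recall that $\bde=\Oh(h^{2K+2})$.
The vector $\bV^k$ is the stage vector $\bU_1^k$ of a full sweep applied to $\bxi^{k-1}$.
By Lemma~\ref{lem:sweep}, the hypothesis of Lemma~\ref{lem:compress} holds with $\eta=h^{\nu(k-1)+2}$.
The two lemmas give
\[
|\be^{k+1}|\le Ch^\nu|\be^k|+C|\bde|+Ch^{\nu k+4}=\Oh(h^{\nu(k+1)+2}).
\]
Thus~\eqref{eq:induct} holds for $k=K$, and~\eqref{eq:local} yields uniform order $\nu K+1$.
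\end{proof}

\subsection{Order barriers}\label{sec:barriers}

All three barriers rest on the fact that, within one sweep, the coefficient matrix commutes with the matrix of nodes.
For the stiff barriers we use test problems of Prothero--Robinson type~\cite{PR}.
For $\nu=2$, the conditions~\eqref{eq:orth} that they produce are instances of the semilinear order conditions of~\cite{RSBS}.

\begin{proof}[Proof of Theorem~\ref{thm:barriers}]
\emph{First statement.}
Let $(\bA,\bb)$ now denote the full tableau of the parallel method, and let $\bC=\diag(\bc)$.
The matrix $\bC\bA-\bA\bC$ is strictly block lower triangular, and $\bc$ vanishes at the initial stage.
Hence $(\bC\bA-\bA\bC)^K\bC\one=0$.

If $w$ is a word of length $l$ in two letters, then $\bb^\intercal w(\bA,\bC)\one$ is the elementary weight of a rooted tree with $l+1$ vertices.
Its order condition~\cite[Section II.2]{HNW} reads
\[
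\bb^\intercal w(\bA,\bC)\one=\int_0^1\big(w(\mathcal V,\mathcal T)1\big)(t)\,dt,
\]
where $\mathcal V$ is integration from $0$ and $\mathcal T$ is multiplication by $t$.
Since $\mathcal T\mathcal V-\mathcal V\mathcal T=\mathcal V^2$, order $2K+2$ would imply $0=\int_0^1\mathcal V^{2K}t\,dt=1/(2K+2)!$, a contradiction.

\emph{Necessary conditions for uniform order.}
Assume that the method is positive, and delete the initial stage from $\bA$, $\bb$, $\bc$ and $\bC$.
Then $\bG=\bA^{-1}$ exists and is block lower triangular, and its diagonal blocks are positive diagonal matrices.
Put $\bv^\intercal=\bb^\intercal\bG$ and $\bsi_r=\bG\bc^r-r\bc^{r-1}$ for $r\ge2$.

Let $e_0,\dots,e_K$ be the standard basis of $\R^{K+1}$.
Define $Je_i=e_{i+1}$ for $i<K$ and $Je_K=0$, and let $Z=\diag(z_0,\dots,z_K)$ with $z_i\in[-4,-3]$.
The problem
\[
u'=\big(h^{-1}Z+h^{\nu-2}tJ\big)(u-t^re_0)+rt^{r-1}e_0,\qquad u(0)=0,
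\]
has the solution $t^re_0$.
It belongs to $\cP_2$ with $L=Z/h$ if $\nu=2$, and to $\cP_1$ with $\varepsilon=h$ if $\nu=1$.
In both cases $\Lambda$ is independent of $h$.

Take one step of size $h$.
The initial stage does not contribute, since $f(0,0)=0$.
The stage errors $\bm E=\bU-h^r\bc^r\otimes e_0$ satisfy
\[
\big(\bG\otimes I-\bI\otimes Z-h^\nu\bC\otimes J\big)\bm E=-h^r\bsi_r\otimes e_0 ,
\]
and the local error is $\bv^\intercal\bm E+h^r(\bv^\intercal\bc^r-1)e_0$.
By forward substitution, the component of $\bv^\intercal\bm E$ along $e_j$ is
\[
-h^{r+\nu j}\,\bv^\intercal(\bG-z_j)^{-1}\bC(\bG-z_{j-1})^{-1}\cdots\bC(\bG-z_0)^{-1}\bsi_r .
\]

If the method has uniform order $q$ on $\cP_\nu$, the $e_j$-component of the local error must vanish whenever $r+\nu j\le q$.
These are rational identities in the $z_i$, so they hold for all $z_i$.
For $j=0$, letting $z_0\to\infty$ gives $\bv^\intercal\bc^r=1$.
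The resolvents of $\bG$ span the polynomials in $\bG$.
We conclude that
\begin{equation}\label{eq:orth}
\bv^\intercal\bc^r=1\quad(2\le r\le q),\qquad
\bv^\intercal w(\bG,\bC)\bsi_r=0\quad(r\ge2,\ r+\nu j\le q),
\end{equation}
for every word $w$ that contains the letter $\bC$ exactly $j\le K$ times.

The matrix $\bX=\bG\bC-\bC\bG$ is strictly block lower triangular with $K$ blocks, and $\bX\bc^2=\bc^2+\bsi_3-\bC\bsi_2$.
Therefore
\begin{equation}\label{eq:tele}
\bX^k\bc^2=\bc^2+\sum_{j=0}^{k-1}\bX^j(\bsi_3-\bC\bsi_2).
\end{equation}

\emph{Second statement.}
Suppose that~\eqref{eq:orth} holds with $\nu=1$ and $q=K+2$.
Multiplying~\eqref{eq:tele} for $k=K$ by $\bv^\intercal$ gives $\bv^\intercal\bX^K\bc^2=1$.
This contradicts $\bX^K=0$.

\emph{Third statement.}
Let $\nu=2$, $q=2K+1$ and $K\ge2$.
Let $Q(z)=\prod(1-\gamma z)$, where $\gamma$ runs through the $N$ diagonal coefficients of the last sweep.
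The vector $\bX^{K-1}\bc^2$ is supported on the last block, so $Q(\bG)$ annihilates it.
By~\eqref{eq:tele} with $k=K-1$ and by~\eqref{eq:orth}, we obtain $\bv^\intercal(\bG-z)^{-1}Q(\bG)\bc^2=0$.
Set $\psi_r(z)=\bv^\intercal(\bG-z)^{-1}\bc^r$.
Then
\[
Q(z)\psi_2(z)=\bv^\intercal(\bG-z)^{-1}\big(Q(z)-Q(\bG)\big)\bc^2
\]
is a polynomial of degree less than $N$.
The case $j=0$ of~\eqref{eq:orth} gives $r\psi_{r-1}=1+z\psi_r$ for $3\le r\le q$, and hence
\[
1+z+\tfrac12z^2+\tfrac12z^3\psi_2(z)=e^z+\Oh(z^{q+1}).
\]
The left-hand side has only real poles and a numerator of degree at most $N+2$.
By the theorem of N{\o}rsett and Wolfbrandt~\cite{NW}, a rational function with only real poles and a numerator of degree $l$ approximates $e^z$ to order at most $l+1$.
Thus $2K+1\le N+3$.
\end{proof}

\section{Stability and convergence of the iteration}\label{sec:stab}

\subsection{L-stable approximations with real poles}

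We multiply an approximation of the phase of $e^{iy}$ by a damping factor that is flat at the origin.
For coinciding poles, this factor is the maximally flat filter of Herrmann~\cite{Herrmann}.
We have not optimized the constants.

\begin{proposition}\label{prop:poles}
Let $a\ge1$ be an integer and $s=64a$.
Let $0<\gamma_1<\dots<\gamma_s\le1.01\,\gamma_1$ with $\sum_j\gamma_j=1$.
Then there are real numbers $\omega_j$ such that $R(z)=\sum_j\omega_j/(1-\gamma_jz)$ is L-stable and $R(z)=e^z+\Oh(z^{2a})$.
\end{proposition}

\begin{proof}
Let $Q_o$ and $Q_e$ be the products of the factors $1-\gamma_jz$ over odd and even $j$, respectively.
Put
\[
\Phi(z)=Q_o(z)Q_o(-z),\qquad \Theta(z)=e^z\,\frac{Q_e(z)}{Q_o(-z)},
\]
so that $\Phi\Theta=e^zQ_oQ_e$.
Let $S$ be the Taylor polynomial of $\Phi$ of degree less than $2a$, and let $E$ be that of $\Theta$ of degree less than $4a$.
Define $R=SE/(Q_oQ_e)$.
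Then $R=e^z+\Oh(z^{2a})$.
Since $\deg(SE)<s$, the function $R$ has the required form and vanishes at infinity.
By the maximum principle, it suffices to prove
\begin{equation}\label{eq:goal}
|S(iy)|\,|E(iy)|\le\Phi(iy)\,|\Theta(iy)|,\qquad y\in\R .
\end{equation}

We first estimate $E$.
The series of $\log\Theta$ has no constant or linear term.
For $k\ge2$, its coefficient of $z^k$ is
\[
-\frac1k\Big(\sum_{j\text{ even}}\gamma_j^k-(-1)^k\sum_{j\text{ odd}}\gamma_j^k\Big).
\]
For even $k$ its modulus is at most $\gamma_s^k/k$, because the $\gamma_j$ increase.
For odd $k$ it is at most $s\gamma_s^k/k$.
Writing $\Theta=\sum_k\Theta_kz^k$ and $r=0.4/\gamma_s$, we obtain
\[
\sum_k|\Theta_k|r^k\le\exp\Big(-\tfrac12\log0.84+64a(\artanh0.4-0.4)\Big)\le e^{0.088+1.514a}\le5^a .
\]
If $|y|\le r$, this gives $|E(iy)-\Theta(iy)|\le5^a(y/r)^{4a}$.
If $|y|\ge r$, it gives $|E(iy)|\le5^a(y/r)^{4a}$.
Furthermore $|\Theta(iy)|\ge1$, since $\gamma_{2j}>\gamma_{2j-1}$.
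As $\sqrt5/0.4^2<14$, in both cases
\begin{equation}\label{eq:E}
|E(iy)|\le|\Theta(iy)|\big(1+(14\gamma_s^2y^2)^{2a}\big).
\end{equation}

We next estimate $S$.
We have $\Phi(iy)=\sum_k\phi_ky^{2k}$, where $\phi_k$ is the $k$th elementary symmetric function of the $32a$ numbers $\gamma_j^2$ with odd $j$.
These satisfy $(k+1)\phi_{k+1}\ge(32a-k)\gamma_1^2\phi_k$.
For $k<a$, the numbers $k+1,\dots,k+2a$ have arithmetic mean less than $2a$, so their product is at most $(2a)^{2a}$.
Therefore
\[
\phi_{k+2a}\ge\Big(\frac{29a\,\gamma_1^2}{2a}\Big)^{2a}\phi_k\ge(14\gamma_s^2)^{2a}\phi_k,\qquad 0\le k<a .
\]
Since $S(iy)=\sum_{k<a}\phi_ky^{2k}$, a comparison of coefficients shows that
\[
0<S(iy)\big(1+(14\gamma_s^2y^2)^{2a}\big)\le\Phi(iy).
\]
Together with~\eqref{eq:E}, this proves~\eqref{eq:goal}.
\end{proof}

\subsection{Propagation of the local errors}

The following argument adapts the one of Burrage, Hundsdorfer and Verwer~\cite{BHV}.

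\begin{proposition}\label{prop:global}
If a positive L-stable parallel method with nodes in $[0,1]$ has uniform order $q\ge2$ on $\cP_\nu$, then its global error on $\cP_\nu$ is $\Oh(h^q)$.
\end{proposition}

\begin{proof}
Let $(\bA,\bb)$ be the full tableau.
We compare the steps starting from $u(t_n)$ and from $u(t_n)+\Delta$, where $|\Delta|\le h$.
For the first of them, Lemma~\ref{lem:inc} with $V=u(t_n+c_ih)$ shows, stage by stage, that $U_i=u(t_n)+\Oh(h)$ and $F_i(U_i)=\Oh(h)$.

The differences between the stages of the two steps satisfy $\Delta_i=\Delta+\sum_la_{il}X_l\Delta_l$, where the $X_l$ are mean values of $hf_v$.
Since $\|X_l-X_i\|\le2\Lambda\theta$, the matrices $(I-a_{ii}X_i)^{-1}X_l$ with $a_{ii}>0$ are bounded by~\eqref{eq:res}.
Hence $\Delta_i=\Oh(|\Delta|)$ by induction over the stages.
It follows that $X_l-Z=\Oh(\theta h)$, where $Z=hf_v(t_n,u(t_n))$.

The outputs of the two steps differ by
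\[
R(Z)\Delta+\sum_l\beta_l(Z)(X_l-Z)\Delta_l,\qquad \bm\beta(z)^\intercal=\bb^\intercal(\bI-z\bA)^{-1}.
\]
For the implicit stages, positivity gives $\beta_l(\infty)=0$.
Since $\sum_l\beta_l(z)=(R(z)-1)/z$, the same holds for the initial stage.
Thus each $\beta_l(Z)$ is a linear combination of positive powers of resolvents $(I-\gamma Z)^{-1}$, and $\theta\|\beta_l(Z)\|\le C$ by~\eqref{eq:res}.

Because $\langle Zx,x\rangle\le\Lambda h|x|^2$, von Neumann's theorem~\cite[Section IV.11]{HW} gives
\[
\|R(Z)\|\le\sup_{\re z\le\Lambda h}|R(z)|\le1+Ch .
\]
Consequently the global errors $\epsilon_n=|u_n-u(t_n)|$ satisfy $\epsilon_{n+1}\le(1+Ch)\epsilon_n+Ch^{q+1}$ as long as $\epsilon_n\le h$.
By induction, $\epsilon_n\le Ch^q\le h$ for $t_n\le1$.
\end{proof}

\subsection{Stable order jumps for Radau IIA methods}

Radau IIA matrices with $s\ge2$ have non-real eigenvalues, so real shifts cannot make $\bM$ vanish.
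They can, however, make it as small as we like on the whole left half-plane.
We use the following standard facts~\cite[Sections IV.3--IV.5]{HW}.
The method has order $2s-1$, the eigenvalues of $\bA$ have positive real parts, and the stability function $R$ is L-stable with
\begin{equation}\label{eq:radauE}
1-|R(iy)|^2=\frac{(\det\bA)^2\,y^{2s}}{|\det(\bI-iy\bA)|^2},\qquad y\in\R .
\end{equation}

\begin{theorem}\label{thm:radau}
Let $(\bA,\bb)$ be the Radau IIA method with $s$ stages, and let $0<\kappa<1$.
There are $m$, shifts $\gamma_j\in[\frac12,1]$ and real matrices $\bW_j$ such that the SDC method~\eqref{eq:sweep} has the following properties:
\begin{enumerate}
\item the spectral radius of $\bB(z)$ is at most $\kappa$ for all $\re z\le0$;
\item for every $K\ge1$, the method with $K$ sweeps is L-stable;
\item for every $K\ge1$, the method with $K$ sweeps has classical order $\min(2K+1,2s-1)$.
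\end{enumerate}
\end{theorem}

\begin{proof}
For $m\ge2s+2$ choose distinct shifts in $[\frac12,1]$, and set
\[
P(z)=z^{2s}\prod_{j=2s+3}^m(1+\gamma_jz),\qquad Q(z)=\prod_{j=1}^m(1-\gamma_jz),\qquad
\bm\Gamma_m=Q(\bA^{-1})P(\bA^{-1})^{-1}.
\]
The function $Q/P$ is holomorphic for $\re z>0$.
On compact subsets of this half-plane, the factors $|1-\gamma_jz|/|1+\gamma_jz|$ are bounded by a constant less than one, so $Q/P\to0$ uniformly as $m\to\infty$.
By Cauchy's formula, $\bm\Gamma_m\to0$.

The polynomial $Q(z)P(x)-P(z)Q(x)$ is divisible by $x-z$, and the quotient has degree less than $m$ in $z$.
Substituting $x=\bA^{-1}$ and expanding in partial fractions, we obtain real matrices $\bW_j$ with
\[
\Big(\bI-\frac{P(z)}{Q(z)}\bm\Gamma_m\Big)(\bI-z\bA)^{-1}=\sum_{j=1}^m\frac{\bW_j}{1-\gamma_jz}.
\]
Setting $z=0$ shows that $\sum_j\bW_j=\bI$.
By~\eqref{eq:M}, $\bM(z)=\bm\Gamma_mP(z)/Q(z)$.
For $\re z\le0$ we have $|1+\gamma_jz|\le|1-\gamma_jz|$ and $|1-\gamma_jz|\ge(1+|z|)/3$, so
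\[
\|\bM(z)\|\le3^{2s+2}\,\|\bm\Gamma_m\|\,\frac{|z|^{2s}}{(1+|z|)^{2s+2}} .
\]
For large $m$ this is at most $\kappa$, which proves the first statement.

Let $R_K$ be the stability function after $K$ sweeps.
Then
\[
R_K(z)-R(z)=z\,\bb^\intercal\bM(z)^K\big(\one-(\bI-z\bA)^{-1}\one\big).
\]
For $\re z\le0$ the last factor is bounded and $\|\bM(z)\|\le1$.
Hence
\[
|R_K(z)-R(z)|\le C_s\,\|\bm\Gamma_m\|\,\frac{|z|^{2s+1}}{(1+|z|)^{2s+2}},
\]
where $C_s$ depends only on $s$.
In particular $R_K(\infty)=0$.
By~\eqref{eq:radauE}, there is a constant $C_s'>0$ with $1-|R(iy)|\ge C_s'\,y^{2s}/(1+|y|)^{2s}$.
If $m$ is so large that $C_s\|\bm\Gamma_m\|\le C_s'$, then $|R_K(iy)|\le1$ for all $y$ and all $K\ge1$.
The poles of $R_K$ are among the numbers $1/\gamma_j$, so the maximum principle gives the second statement.

Finally, consider a smooth non-stiff problem, and let $\by$ in Lemma~\ref{lem:sweep} be the Radau IIA stages.
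Then $\bde=0$ and $\be^0=\Oh(h^2)$.
Here $Z=\Oh(h)$, so $\bM(Z)=\Oh(h^{2s})$.
The lemma with $\nu=2$ gives $\be^K=\Oh(h^{2K+2})$.
The output differs from the Radau IIA step by $\bb^\intercal\be^K$, which proves the third statement.
\end{proof}

\section{Summary}\label{sec:summary}

We have determined the highest order that $K$ sweeps of independent implicit Euler solves can reach.
It is $2K+1$, and it remains $2K+1$ if the method must be L-stable and free of order reduction on semilinear dissipative problems.
In the latter case, a number of solves per sweep proportional to $K$ is necessary and sufficient.
When the stiff part of the Jacobian varies, the highest uniform order drops to $K+1$.
One method attains all of these orders.

The construction relies on repeated nodes.
It does not decide whether a classical diagonal sweeper on distinct Radau nodes, with the standard output formula, can combine many order jumps with A-stability.
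Our results also concern orders and numbers of solves only.
The constant in Proposition~\ref{prop:poles} is far larger than Example~\ref{ex:six} suggests is needed at low order, and closely spaced shifts lead to large coefficients.
Choosing shifts and nodes for good conditioning, and measuring the efficiency of the resulting methods, remain to be done.

\begin{thebibliography}{99}\small

\bibitem{DGR} A.~Dutt, L.~Greengard, V.~Rokhlin: Spectral deferred correction methods for ordinary differential equations. BIT 40, 241--266 (2000).

\bibitem{HS91} P.\,J.~van der Houwen, B.\,P.~Sommeijer: Iterated Runge--Kutta methods on parallel computers. SIAM J. Sci. Stat. Comput. 12, 1000--1028 (1991).

\bibitem{Speck} R.~Speck: Parallelizing spectral deferred corrections across the method. Comput. Vis. Sci. 19, 75--83 (2018).

\bibitem{CLGR} G.~\v{C}aklovi\'c, T.~Lunet, S.~G\"otschel, D.~Ruprecht: Improving efficiency of parallel across the method spectral deferred corrections. SIAM J. Sci. Comput. 47 (2025). arXiv:2403.18641.

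\bibitem{BFRV} E.~Bronasco, J.~Fregin, D.~Ruprecht, G.~Vilmart: Order jumps in Spectral Deferred Corrections. arXiv:2604.03013 (2026).

\bibitem{IN} A.~Iserles, S.\,P.~N{\o}rsett: On the theory of parallel Runge--Kutta methods. IMA J. Numer. Anal. 10, 463--488 (1990).

\bibitem{JN} K.\,R.~Jackson, S.\,P.~N{\o}rsett: The potential for parallelism in Runge--Kutta methods. Part 1: RK formulas in standard form. SIAM J. Numer. Anal. 32, 49--82 (1995).

\bibitem{HSC} P.\,J.~van der Houwen, B.\,P.~Sommeijer, W.~Couzy: Embedded diagonally implicit Runge--Kutta algorithms on parallel computers. Math. Comp. 58, 135--159 (1992).

\bibitem{PR} A.~Prothero, A.~Robinson: On the stability and accuracy of one-step methods for solving stiff systems of ordinary differential equations. Math. Comp. 28, 145--162 (1974).

\bibitem{BHV} K.~Burrage, W.\,H.~Hundsdorfer, J.\,G.~Verwer: A study of B-convergence of Runge--Kutta methods. Computing 36, 17--34 (1986).

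\bibitem{RSBS} S.\,B.~Roberts, D.~Shirokoff, A.~Biswas, B.~Seibold: A stiff order condition theory for Runge--Kutta methods applied to semilinear ODEs. arXiv:2505.15099 (2025).

\bibitem{RBSS} S.\,B.~Roberts, A.~Biswas, D.~Shirokoff, B.~Seibold: Adaptive diagonally implicit Runge--Kutta methods devoid of order reduction for semilinear ODEs. arXiv:2609.11069 (2026).

\bibitem{JKN} K.\,R.~Jackson, A.~Kv{\ae}rn{\o}, S.\,P.~N{\o}rsett: An analysis of the order of Runge--Kutta methods that use an iterative scheme to compute their internal stage values. BIT 36, 713--765 (1996).

\bibitem{Butcher} J.\,C.~Butcher: On the implementation of implicit Runge--Kutta methods. BIT 16, 237--240 (1976).

\bibitem{Keeling} S.\,L.~Keeling: On implicit Runge--Kutta methods with a stability function having distinct real poles. BIT 29, 91--109 (1989).

\bibitem{Orel} B.~Orel: Parallel Runge--Kutta methods with real eigenvalues. Appl. Numer. Math. 11, 241--250 (1993).

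\bibitem{HNW} E.~Hairer, S.\,P.~N{\o}rsett, G.~Wanner: Solving Ordinary Differential Equations I, 2nd edn. Springer, Berlin (1993).

\bibitem{NW} S.\,P.~N{\o}rsett, A.~Wolfbrandt: Attainable order of rational approximations to the exponential function with only real poles. BIT 17, 200--208 (1977).

\bibitem{Herrmann} O.~Herrmann: On the approximation problem in nonrecursive digital filter design. IEEE Trans. Circuit Theory 18, 411--413 (1971).

\bibitem{HW} E.~Hairer, G.~Wanner: Solving Ordinary Differential Equations II, 2nd edn. Springer, Berlin (1996).

\end{thebibliography}

\end{document}
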